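\documentclass[manuscript,nonacm]{acmart}

\usepackage{amsmath,mathtools}
\newtheorem{remark}{Remark}
\setcopyright{none}

\newcommand{\setN}{\mathbb{N}}
\newcommand{\setZ}{\mathbb{Z}}
\newcommand{\setR}{\mathbb{R}}
\newcommand{\norm}[1]{{\mathopen{\|}#1\mathclose{\|}}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Tight Bounds on Signal Amplification in Thermodynamic Binding Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Thermodynamic binding networks are a model of molecular computation in which monomers carrying binding sites group into polymers, so as to maximize first the number of bonds and then the number of polymers. We study signal amplification, that is, how far the stable configurations of a network can move when a single monomer is added. In 2023, Petrack, Soloveichik, and Doty gave an exponential construction and a doubly-exponential upper bound, and they asked to close the gap. We prove that the largest amplification is $2^{\Theta(n^2\log n)}$, where $n$ bounds the number of domains, the number of monomer types, and the size of monomers. The lower bound holds with unique stable configurations and any fixed entropy gap. If the number of monomer types is left unrestricted, the largest amplification is doubly exponential.
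\end{abstract}

\maketitle

\section{Introduction}
Thermodynamic binding networks were proposed by Doty, Rogers, Soloveichik, Thachuk, and Woods~\cite{DRSTW17} as a way to reason about molecular systems whose output is given by their equilibrium. A molecule, called a monomer, is a multiset of binding sites. Sites come in complementary pairs, one pair for each domain, and a site can bind only to its complement. A configuration groups the monomers into polymers. It is stable if it has as many bonds as possible and, subject to that, as many polymers as possible. Geometry and kinetics play no role.

Stable configurations can be large and hard to find. It was shown in~\cite{DRSTW17} that their polymers can have exponential size, and that they cannot be larger than exponential. Breik, Thachuk, Heule, and Soloveichik~\cite{BTHS19} studied the complexity of deciding their properties. Haley and Doty~\cite{HD21} described them as the optimal solutions of integer programs, and related their polymers to Hilbert bases.

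A basic task for a molecular system is to detect a single molecule, called the analyte, by turning its presence into a large change. The \emph{amplification} of a network is the distance between its stable configurations before and after one copy of the analyte is added. This notion was introduced in 2023 by Petrack, Soloveichik, and Doty~\cite{PSD23}. They measure it against the number $d$ of domains, the number $m$ of monomer types, and the size $a$ of monomers, while the number of copies of each type is free. When these three parameters are bounded by $n$, their construction has amplification $2^{\Omega(n)}$. It has a unique stable configuration with and without the analyte, and any prescribed constant entropy gap separates it from incorrect configurations. The same paper proves a doubly-exponential upper bound, and asks for either an exponential upper bound or a doubly-exponential construction. More recently, Akef, Sung, Vanguri, and Soloveichik~\cite{ASVS26} established limits on amplification in a different setting, where equilibria are given by real-valued concentrations.

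The question is one of sensitivity of integer programs. General upper bounds go back to Cook, Gerards, Schrijver, and Tardos~\cite{CGST86}, and bounds that do not depend on the number of variables follow from the Steinitz lemma~\cite{EW20,EHK18}. Berndt, Jansen, and Lassota~\cite{BJL21} gave exponential lower bounds by chaining constraints that each multiply a change by a large factor. In their programs the usable columns are chosen at will, either directly or through the objective function. This is not possible in a binding network. The objective is fixed, and every polymer that the $d$ domains fail to exclude is available.

\medskip

\textbf{Main result}.
We answer the question of~\cite{PSD23}. The amplification is at most $a^{O(m\min\{d,m\})}$. This bound is optimal up to the constant in the exponent as soon as $d,m,a$ exceed a constant and $m$ is at most a fixed root of the number of possible monomer types. In particular the largest amplification is $2^{\Theta(n^2\log n)}$ when $d,m,a\leq n$, so both bounds of~\cite{PSD23} are improved. It is $2^{2^{\Theta(n)}}$ when only $d$ and $a$ are bounded by $n$. The upper bound is the easier half, and it relies on known tools from integer programming. The lower bound needs $\Omega(m)$ successive stages that each multiply the signal by $a^{\Omega(\min\{d,m\})}$. We make all the stages share the same domains, and most of the work is to prevent them from interfering.

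\medskip

\textbf{Outline}.
Section~\ref{sec:networks} recalls the model. Section~\ref{sec:amplification} defines amplification, states the two main theorems, and derives their consequences. The upper bound is proved in Section~\ref{sec:exchanges}. The remaining sections build the lower bound. Section~\ref{sec:blocks} presents a multiset that can be cut into prescribed blocks in only two ways, far from each other. Section~\ref{sec:domains} enforces these blocks with a constant number of domains. Section~\ref{sec:analyte} adds an analyte that selects one of the two ways. The resulting monomers are very large, and Section~\ref{sec:small} shows how to replace them by small ones. The parameters are chosen in Section~\ref{sec:main}, and Section~\ref{sec:conc} lists some open problems.

\section{Binding Networks}\label{sec:networks}
This section recalls the model, following~\cite{DRSTW17,PSD23}.

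\medskip

A finite multiset is identified with the mapping that gives the multiplicity of each element. Multisets are added component-wise, $|z|$ is the number of elements of $z$ counted with multiplicity, and an element is identified with the multiset containing only one copy of it. We write $[n]$ for $\{1,\ldots,n\}$.

Let $D$ be a finite set of \emph{domains}. Each domain $\delta$ provides two complementary \emph{sites} $\delta$ and $\delta^*$. A \emph{monomer type} is a non-empty finite multiset $\nu$ of sites, and a \emph{monomer} is a copy of a monomer type. The \emph{size} of $\nu$ is $|\nu|$, and its \emph{excess} is the vector $\Delta(\nu)\in\setZ^D$ given by $\Delta(\nu)(\delta)=\nu(\delta)-\nu(\delta^*)$. Given a finite set $M$ of monomer types, we extend $\Delta$ linearly to $\setR^M$.

\medskip

A \emph{thermodynamic binding network}, or \emph{network} for short, is a multiset $T\in\setN^M$. A \emph{polymer} is a non-zero multiset $p\in\setN^M$. A \emph{configuration} of $T$ is a multiset $\alpha$ of polymers whose sum is $T$. A monomer is \emph{free} in $\alpha$ if it is alone in its polymer. A configuration is \emph{saturated} if there is no domain on which one of its polymers has a positive excess and another one has a negative excess. It is \emph{stable} if it is saturated and no saturated configuration of $T$ has more polymers. Grouping all the monomers together gives a saturated configuration, so stable configurations exist.

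A network is \emph{star-limiting} if $\Delta(T)\geq 0$. In that case a configuration is saturated if, and only if, $\Delta(p)\geq 0$ for each of its polymers $p$. These polymers then have excess zero on every domain on which $T$ has excess zero.

\medskip

A configuration $\alpha$ \emph{splits to} a configuration $\beta$ if the polymers of $\beta$ can be partitioned into groups whose sums are the polymers of $\alpha$. A network has \emph{entropy gap} $k$ if every saturated configuration either splits to a stable configuration, or has at least $k$ polymers fewer than the stable configurations.

\begin{remark}
  Any network becomes star-limiting after exchanging $\delta$ and $\delta^*$ for some domains $\delta$, and this convention is adopted in~\cite{PSD23}. However, adding a monomer may change which of the two sites is in excess. Our upper bound covers that case. Our lower bound uses networks that are star-limiting both with and without the analyte.
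\end{remark}

\section{Amplification of Networks}\label{sec:amplification}
The \emph{distance} between two configurations $\alpha$ and $\alpha'$ is $\norm{\alpha-\alpha'}_1=\sum_p|\alpha(p)-\alpha'(p)|$, where $p$ ranges over the polymers. The distance $\dist(T,T')$ between two networks is the least distance between a stable configuration of $T$ and a stable configuration of $T'$.

Let $T$ be a network and let $e$ be a monomer type, called the \emph{analyte}. We say that $(T,e)$ has \emph{parameters} $(d,m,a)$ if $T+e$ involves at most $d$ domains and at most $m$ monomer types, each of size at most $a$. We denote by $A(d,m,a)$ the supremum of $\dist(T,T+e)$ over these pairs.

\begin{example}
  The size of monomers has to be taken into account. Let $T$ consist of $a$ copies of $\{\delta\}$, and let $e$ consist of $a$ copies of the site $\delta^*$. All the monomers are free in the stable configuration of $T$. The only saturated configuration of $T+e$ has a single polymer. Hence $A(1,2,a)\geq a+1$.
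\end{example}

Our upper bound applies to every stable configuration, and not only to the closest pair.
\begin{theorem}\label{thm:upper}
  Assume that $(T,e)$ has parameters $(d,m,a)$. Let $\mu=\min\{d,m\}$ and $s=m(\mu+1)a^\mu$. Every stable configuration of one of the networks $T$ and $T+e$ is at distance at most
  $$(a+1)(6s+6)^m$$
  from a stable configuration of the other one.
\end{theorem}

For the lower bound we require the additional properties of the construction in~\cite{PSD23}. A \emph{$(k,N)$-amplifier} is a triple $(T,e,\rho)$, where $\rho\neq e$ is a monomer type called the \emph{reporter}, such that:
\begin{itemize}
\item Each of $T$ and $T+e$ is star-limiting, has a unique stable configuration, and has entropy gap $k$.
\item $T$ contains exactly $N$ reporters. None of them is free in the stable configuration of $T$, and all of them are free in the stable configuration of $T+e$.
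\end{itemize}
The second condition implies $\dist(T,T+e)\geq N$.

\begin{theorem}\label{thm:lower}
  For every $k\geq 1$ there is an integer $c=O(k^8)$ with the following property. For all integers $d,m,a\geq c$ such that $m^c\leq\binom{a+d}{d}$, there is a $(k,N)$-amplifier with parameters $(d,m,a)$, whose analyte has size $2k+2$, and such that:
  $$N\geq a^{m\min\{d,m\}/c}$$
\end{theorem}

Some restriction on $m$ is unavoidable, since there are at most $\binom{a+d}{d}^2$ monomer types of size at most $a$ over $d$ domains. The two theorems give the following estimates.

\begin{corollary}\label{cor:main}
  There is a constant $c$ such that $A(d,m,a)=a^{\Theta(m\min\{d,m\})}$ for all $d,m,a\geq c$ with $m^c\leq\binom{a+d}{d}$. Moreover, as $n$ grows:
  $$A(n,n,n)=2^{\Theta(n^2\log n)}
  \qquad
  A(c+1,n,n)=2^{\Theta(n\log n)}
  \qquad
  \sup_m A(n,m,n)=2^{2^{\Theta(n)}}$$
\end{corollary}
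\begin{proof}
  We apply Theorem~\ref{thm:upper} with the number $m$ of monomer types that actually occur. We have $m\leq\binom{a+d}{d}^2\leq(a+1)^{2d}$ and $m\leq 2^m$, so $m\leq(a+1)^{2\mu}$. Hence $s\leq a^{O(\mu)}$ for $a\geq 2$. It follows that $A(d,m,a)\leq a^{O(m\min\{d,m\})}$ for all $d,m\geq 1$ and $a\geq 2$. Theorem~\ref{thm:lower} with $k=1$ provides $c$ and the matching lower bound.

  For $n$ large enough we have $n^c\leq\binom{2n}{n}$ and $n^c\leq\binom{n+c+1}{c+1}$, which gives the first two estimates. For the last one, the upper bound holds because at most $\binom{2n}{n}^2\leq 2^{4n}$ monomer types exist. The lower bound is obtained with $m=\lfloor 2^{n/c}\rfloor$, since $2^n\leq\binom{2n}{n}$.
\end{proof}

\section{Small Exchanges}\label{sec:exchanges}
In this section we prove Theorem~\ref{thm:upper}. We first bound the polymers of stable configurations. We then cut the difference between two stable configurations into small exchanges of polymers, and show that only a few of these exchanges are needed.

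\medskip

The first lemma is the usual determinant bound on Hilbert bases~\cite{Sch86}, applied to polymers as in~\cite{DRSTW17,HD21}. We give the proof because the exponent $\min\{d,m\}$ matters here.
\begin{lemma}\label{lem:polymer}
  Assume that a network $T$ involves at most $d$ domains and at most $m$ monomer types, each of size at most $a$, and let $\mu=\min\{d,m\}$. Every polymer $p$ of a stable configuration of $T$ satisfies $|p|\leq m(\mu+1)a^\mu$.
\end{lemma}
\begin{proof}
  We can assume that $T$ is star-limiting. Then $p$ belongs to the pointed cone $\mathcal{C}=\{x\in\setR^M\mid x\geq 0\wedge\Delta(x)\geq 0\}$, where $|M|\leq m$. By stability, $p$ is not the sum of two non-zero integer points of $\mathcal{C}$.

  Consider an extreme ray of $\mathcal{C}$, and let $J\subseteq M$ be the support of its non-zero points. Inside $\setR^J$, the line spanned by this ray is defined by $|J|-1$ independent equations of the form $\Delta(x)(\delta)=0$. In particular $|J|-1\leq\mu$. By Cramer's rule, the ray is generated by an integer vector $g$ whose entries on $J$ are, up to sign, the maximal minors of this system. The columns of the system have Euclidean norm at most $a$, so Hadamard's inequality gives $|g|\leq(\mu+1)a^\mu$.

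  By Carath\'eodory's theorem, $p=\sum_t\lambda_tg_t$ for at most $m$ such generators $g_t$ and reals $\lambda_t\geq 0$. If $\lambda_t\geq 1$ for some $t$, then $p-g_t$ is an integer point of $\mathcal{C}$, and so $p=g_t$. Otherwise $|p|\leq\sum_t|g_t|$. The bound holds in both cases.
\end{proof}

We use the Steinitz lemma with the constant of Grinberg and Sevast'yanov.
\begin{lemma}[\cite{GS80}]\label{lem:steinitz}
  Fix a norm on $\setR^m$. A finite multiset of vectors of norm at most $s$ whose sum is zero can be ordered so that all partial sums have norm at most $ms$.
\end{lemma}

A non-empty multiset of vectors is a \emph{minimal zero-sum} if its sum is zero and no other non-empty sub-multiset has sum zero. The next lemma is the argument of~\cite[Lemma~2]{EHK18}, carried out with the norm $\norm{\cdot}_1$.
\begin{lemma}\label{lem:zerosum}
  A minimal zero-sum of vectors $v\in\setZ^m$ with $\norm{v}_1\leq s$ has at most $(6s+6)^m$ elements.
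\end{lemma}
\begin{proof}
  Order the vectors as in Lemma~\ref{lem:steinitz}. By minimality, the non-empty partial sums are pairwise distinct. They are integer points of norm at most $ms$, and there are at most $2^m\binom{ms+m}{m}\leq 2^m(3s+3)^m$ such points.
\end{proof}

We now prove Theorem~\ref{thm:upper}. The exchanges that cannot be undone are counted by charging them to coordinates whose total is small. A similar count is used for cycles of Petri nets by Leroux~\cite[Section~7]{Ler22}.

Let $U$ be one of the networks $T$ and $T+e$, and let $U'$ be the other one. Let $\alpha$ be a stable configuration of $U$, and let $\alpha'$ be a stable configuration of $U'$ at minimal distance from $\alpha$. We form a multiset $Z$ of vectors of $\setZ^M$ as follows. For every polymer $p$, it contains $\alpha'(p)-\alpha(p)$ copies of $p$ if this number is positive, and $\alpha(p)-\alpha'(p)$ copies of $-p$ otherwise. It also contains one extra element $U-U'$, which is a unit vector or the opposite of one. The sum of $Z$ is zero, we have $|Z|=\norm{\alpha-\alpha'}_1+1$, and by Lemma~\ref{lem:polymer} the elements of $Z$ have norm at most $s$.

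Call a domain $\delta$ \emph{flipped} if $\Delta(U)(\delta)\Delta(U')(\delta)<0$. We mark the extra element of $Z$, and every other element that has a non-zero excess on some flipped domain. Let $\delta$ be flipped. Since $\alpha$ and $\alpha'$ are saturated, the number of their polymers with a non-zero excess on $\delta$ is at most:
$$|\Delta(U)(\delta)|+|\Delta(U')(\delta)|=|\Delta(e)(\delta)|$$
Summing over the flipped domains, we see that at most $a+1$ elements are marked.

Partition $Z$ into minimal zero-sums, and suppose that one part has no marked element. This part provides multisets of polymers $\beta$ and $\beta'$, with equal sums and not both empty, such that $\beta(p)\leq\max\{0,\alpha(p)-\alpha'(p)\}$ and $\beta'(p)\leq\max\{0,\alpha'(p)-\alpha(p)\}$ for every $p$. So $\alpha-\beta+\beta'$ is a configuration of $U$, and $\alpha'-\beta'+\beta$ is a configuration of $U'$. Both are saturated. Indeed, on a flipped domain the exchanged polymers have excess zero. On any other domain, the excesses of the polymers of $\alpha$ and $\alpha'$ are all non-negative or all non-positive.

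The stability of $\alpha$ gives $|\beta'|\leq|\beta|$. Hence $\alpha'-\beta'+\beta$ has at least as many polymers as $\alpha'$, and it is stable. It is strictly closer to $\alpha$ than $\alpha'$ is, which contradicts the choice of $\alpha'$. So every part has a marked element, and there are at most $a+1$ parts. Lemma~\ref{lem:zerosum} gives $|Z|\leq(a+1)(6s+6)^m$, and Theorem~\ref{thm:upper} follows.

\begin{remark}
  The proof works with any bound $s$ on the number of monomers in the polymers of the stable configurations of $T$ and $T+e$. When this number is bounded by a constant, the amplification is at most $(a+1)2^{O(m)}$.
\end{remark}

\section{Blocks}\label{sec:blocks}
We turn to the lower bound. In this section we describe the polymers that we want to see, called blocks, and we recognize small sums of blocks by linear tests. For now monomer types are only names. They receive their sites in the next two sections. Blocks are arranged in layers whose multiplicities grow geometrically, as in~\cite{BJL21,PSD23}. Two consecutive layers meet as the rows and the columns of a square, a device that is used in~\cite{PSD23} to obtain an entropy gap.

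\medskip

We fix integers $k\geq 1$, $r\geq 3$, and $K\geq 2$, and we let $q=k+1$. We let $K_1=1$ and $K_i=K$ for $2\leq i\leq r$. We also let $N_0=1$ and $N_i=K_iN_{i-1}$ for $i\in[r]$, so that $N_r=K^{r-1}$. The \emph{core} monomer types are:
\begin{itemize}
\item the \emph{heads} $h_{i,j}$, for $0\leq i\leq r$ and $j\in[q]$;
\item the \emph{tokens} $x_{i,j,l}$ and $y_{i,j,l}$, for $i\in[r]$ and $j,l\in[q]$.
\end{itemize}
The index $i$ is called the \emph{layer}. The \emph{blocks} are the following multisets, for $0\leq i\leq r$ and $j\in[q]$:
\begin{align*}
  X_{i,j}&=h_{i,j}+\sum_{l\in[q]}y_{i,l,j}+K_{i+1}\sum_{l\in[q]}x_{i+1,j,l}\\
  Y_{i,j}&=h_{i,j}+\sum_{l\in[q]}x_{i,l,j}+K_{i+1}\sum_{l\in[q]}y_{i+1,j,l}
\end{align*}
The first sum is omitted when $i=0$, and the second one is omitted when $i=r$. Each block contains exactly one head. A multiset $z$ of core monomers is equal to $\sum_{i,j}(\xi_{i,j}X_{i,j}+\eta_{i,j}Y_{i,j})$ if, and only if, the following equalities hold for all indices:
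\begin{equation}\label{eq:coeff}
  z(h_{i,j})=\xi_{i,j}+\eta_{i,j}
  \qquad
  z(x_{i,j,l})=K_i\xi_{i-1,j}+\eta_{i,l}
  \qquad
  z(y_{i,j,l})=K_i\eta_{i-1,j}+\xi_{i,l}
\end{equation}

Let $B$ be the multiset that contains, for every $i$, exactly $N_i$ copies of each head and each token of layer $i$.
\begin{lemma}\label{lem:two}
  There are exactly two ways to write $B$ as a sum of blocks. They are the \emph{$X$-decomposition} $\sum_{i,j}N_iX_{i,j}$ and the \emph{$Y$-decomposition} $\sum_{i,j}N_iY_{i,j}$.
\end{lemma}
\begin{proof}
  Both sums are equal to $B$ by~\eqref{eq:coeff}. Conversely, assume that natural numbers $\xi_{i,j},\eta_{i,j}$ satisfy~\eqref{eq:coeff} with $z=B$. The first equality gives $\eta_{i,l}=N_i-\xi_{i,l}$. The second one then gives $\xi_{i,l}=K_i\xi_{i-1,j}$ for all $i\in[r]$ and $j,l\in[q]$. Hence $\xi_{i,j}=N_i\xi_{0,1}$ for all $i$ and $j$. Finally $\xi_{0,1}\in\{0,1\}$, since $N_0=1$.
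\end{proof}

The \emph{tests} of layer $i\in[r]$ are the following linear forms, for $j,l\in[q]$:
\begin{align*}
  E_{i,j,l}(z)&=z(x_{i,j,l})+z(y_{i,j,l})-K_iz(h_{i-1,j})-z(h_{i,l})\\
  F_{i,j,l}(z)&=z(x_{i,j,l})-z(x_{i,j,1})-z(x_{i,1,l})+z(x_{i,1,1})\\
  G_{i,j}(z)&=z(x_{i,j,1})-z(x_{i,1,1})-K_i\bigl(z(y_{i-1,1,j})-z(y_{i-1,1,1})\bigr)
\end{align*}
The last formula is used for $i\geq 2$, and $G_{1,j}$ is the zero form. By~\eqref{eq:coeff}, every test vanishes on every sum of blocks. The converse holds when there are few heads.

\begin{lemma}\label{lem:tests}
  Let $z$ be a multiset of core monomers with at most $k$ heads. If every test vanishes on $z$, then $z$ is a sum of blocks.
\end{lemma}
\begin{proof}
  In this proof we write $h_{i,j}$, $x_{i,j,l}$, and $y_{i,j,l}$ for the multiplicities of these types in $z$. Since $q>k$, every layer $i\in\{0,\ldots,r\}$ has an index $t_i\in[q]$ such that $h_{i,t_i}=0$.

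  Let $i\in[r]$. The test $E_{i,t_{i-1},t_i}$ shows that $x_{i,t_{i-1},t_i}=y_{i,t_{i-1},t_i}=0$. The tests $F$ show that $x_{i,j,l}$ is the sum of a function of $j$ and a function of $l$. By the tests $E$, so is $y_{i,j,l}$. Therefore:
  \begin{equation}\label{eq:rowcol}
    x_{i,j,l}=x_{i,j,t_i}+x_{i,t_{i-1},l}
    \qquad
    y_{i,j,l}=y_{i,j,t_i}+y_{i,t_{i-1},l}
  \end{equation}
  We define natural numbers as follows, where $i\in[r]$:
  $$\xi_{0,j}=x_{1,j,t_1}\qquad\eta_{0,j}=y_{1,j,t_1}\qquad
  \xi_{i,l}=y_{i,t_{i-1},l}\qquad\eta_{i,l}=x_{i,t_{i-1},l}$$
  The tests $E$ give the first equality of~\eqref{eq:coeff}. For layer $0$, this uses $K_1=1$.

  We claim that $x_{i,j,t_i}=K_i\xi_{i-1,j}$. For $i=1$ this is the definition. For $i\geq 2$, we use in turn~\eqref{eq:rowcol}, the equality $G_{i,j}(z)=G_{i,t_{i-1}}(z)$, and~\eqref{eq:rowcol} in layer $i-1$:
  $$x_{i,j,t_i}=x_{i,j,1}-x_{i,t_{i-1},1}
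  =K_i(y_{i-1,1,j}-y_{i-1,1,t_{i-1}})
  =K_i\,y_{i-1,t_{i-2},j}=K_i\xi_{i-1,j}$$
  The claim and~\eqref{eq:rowcol} give the second equality of~\eqref{eq:coeff}. The third one follows from the first two and the tests $E$.
\end{proof}

\section{Few Domains}\label{sec:domains}
One could enforce the tests by spending a domain on each of them, but the number of domains would then grow with $r$. In this section we use a number of domains that depends only on $k$. The tool is a classical property of the moment curve. It underlies the neighborliness of cyclic polytopes~\cite{Gal63} and the recovery of sparse non-negative vectors~\cite{DT05}.

\begin{lemma}\label{lem:moments}
  Let $v\in\setR^r$ be a vector with at most $t$ negative entries. If $\sum_{i\in[r]}i^nv_i=0$ for every $n\in\{0,\ldots,2t\}$, then $v=0$.
\end{lemma}
\begin{proof}
  Let $I=\{i\mid v_i<0\}$ and $P(x)=\prod_{i\in I}(x-i)^2$. The degree of $P$ is at most $2t$, so $\sum_iP(i)v_i=0$. The terms of this sum are non-negative and $P(i)>0$ for $i\notin I$. Hence $v_i=0$ for every $i\notin I$. Since $\sum_iv_i=0$, the set $I$ is empty.
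\end{proof}

We group the tests into $2q^2+q$ \emph{families}, by letting the layer vary and fixing the other indices. So a family $\tau=(\tau_i)_{i\in[r]}$ is one of the sequences $(E_{i,j,l})_i$, $(F_{i,j,l})_i$, or $(G_{i,j})_i$. For every family $\tau$ and every $n\in\{0,\ldots,6k\}$ we create a \emph{core domain} $\delta_{\tau,n}$. The excess of a core monomer type $\nu$ on this domain is defined as:
\begin{equation}\label{eq:excess}
  \Delta(\nu)(\delta_{\tau,n})=\sum_{i\in[r]}i^n\tau_i(\nu)
\end{equation}
It is realized by copies of $\delta_{\tau,n}$ only if it is positive, and by copies of $\delta_{\tau,n}^*$ only if it is negative. By linearity,~\eqref{eq:excess} also holds for multisets of core monomers. In particular, blocks have excess zero on the core domains.

\begin{lemma}\label{lem:rigid}
  Let $z$ be a multiset of core monomers with at most $k$ heads. If $z$ has excess zero on every core domain, then $z$ is a sum of blocks.
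\end{lemma}
\begin{proof}
  The value $E_{i,j,l}(z)$ can be negative only if $z$ contains a head of layer $i-1$ or $i$. This happens for at most $2k$ values of $i$. By Lemma~\ref{lem:moments}, all the tests $E$ vanish on $z$.

  It follows that $z$ contains a token of layer $i$ only if it contains a head of layer $i-1$ or $i$. The tests $F$ and $G$ of layer $i$ involve only tokens of layers $i-1$ and $i$. So they vanish unless $z$ contains a head of layer $i-2$, $i-1$, or $i$, which happens for at most $3k$ values of $i$. By Lemma~\ref{lem:moments} again, they all vanish. We conclude with Lemma~\ref{lem:tests}.
\end{proof}

\begin{remark}\label{rem:entries}
  Fix a core type $\nu$ and a family $\tau$. At most two of the values $\tau_i(\nu)$ are non-zero. They belong to $\{\pm1,\pm K\}$, and if there are two of them then $\nu$ is a head and both are negative. Hence the multiplicity of each site in $\nu$ has the form $n_1+Kn_2$ with integers $0\leq n_1,n_2\leq 2r^{6k}$.

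  Distinct names receive distinct non-zero excesses, so they do denote distinct monomer types. Indeed, the values of the tests $E$ on $\nu$ are not all zero. They determine $\nu$ if it is a head, and its three indices if it is a token. The tests $F$ distinguish $x_{i,j,l}$ from $y_{i,j,l}$. It remains to apply Lemma~\ref{lem:moments} to the sequences $(\tau_i(\nu))_i$ and $(\tau_i(\nu)-\tau_i(\nu'))_i$, which up to sign have at most two negative entries.
\end{remark}

\section{Analyte and Reporters}\label{sec:analyte}
In this section we complete $B$ into an amplifier. One monomer, the latch, selects the $X$-decomposition. The analyte neutralizes the latch and selects the $Y$-decomposition, which in turn pulls quenchers away from the reporters.

\medskip

We create $4q$ further domains $u_j,v_j,w_j,\bar w_j$ for $j\in[q]$. For every $j\in[q]$, we add sites to some core types:
\begin{itemize}
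\item $x_{1,1,j}$ receives one site $u_j$, and $y_{1,1,j}$ receives one site $v_j$.
\item $x_{r,j,1}$ receives one site $w_j^*$ and one site $\bar w_j$.
\item $h_{r-1,j}$ receives $K$ sites $w_j$.
\end{itemize}
We also create four monomer types, the \emph{latch} $f$, the \emph{analyte} $e$, the \emph{quencher} $\kappa$, and the \emph{reporter} $\rho$:
\begin{align*}
  f&=\{u_1^*,\ldots,u_q^*\}
  &e&=\{u_1,\ldots,u_q,v_1^*,\ldots,v_q^*\}\\
  \kappa&=\{w_1,\ldots,w_q,\bar w_1^*,\ldots,\bar w_q^*\}
  &\rho&=\{\bar w_1,\ldots,\bar w_q\}
\end{align*}
The blocks with a non-zero excess are the following ones, where a domain is identified with its unit vector:
\begin{align*}
  \Delta(X_{0,1})&=\textstyle\sum_ju_j
  &\Delta(X_{1,j})&=v_j
  &\Delta(X_{r-1,j})&=K\bar w_j\\
  \Delta(Y_{0,1})&=\textstyle\sum_jv_j
  &\Delta(Y_{1,j})&=u_j
  &\Delta(Y_{r-1,j})&=Kw_j
  &\Delta(Y_{r,1})&=\textstyle\sum_j(\bar w_j-w_j)
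\end{align*}

\begin{lemma}\label{lem:amplifier}
  Let $N=K^{r-1}$ and $T=B+f+N\kappa+N\rho$. Then $(T,e,\rho)$ is a $(k,N)$-amplifier.
\end{lemma}
\begin{proof}
  We define a configuration $\sigma$ of $T$ and a configuration $\sigma'$ of $T+e$.
  \begin{itemize}
  \item $\sigma$ consists of the blocks of the $X$-decomposition, with the latch added to the single copy of $X_{0,1}$, and of $N$ polymers $\kappa+\rho$.
  \item $\sigma'$ consists of the blocks of the $Y$-decomposition, with $f+e$ added to the single copy of $Y_{0,1}$ and one quencher added to each of the $N$ copies of $Y_{r,1}$, and of $N$ free reporters.
  \end{itemize}
  All these polymers have a non-negative excess, which is zero on the core domains. So $T$ and $T+e$ are star-limiting, they have excess zero on the core domains, and $\sigma$ and $\sigma'$ are saturated. Call the heads and the reporters \emph{anchors}, and let $H$ be the number of anchors in $T$. Each polymer of $\sigma$ and $\sigma'$ contains exactly one anchor, so $|\sigma|=|\sigma'|=H$.

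  Let $\alpha$ be a saturated configuration of $T$ or of $T+e$. Its polymers have a non-negative excess, which is zero on the core domains. The \emph{core part} of a polymer is the multiset of its core monomers. It also has excess zero on the core domains.

  Suppose that a polymer $p$ of $\alpha$ has no anchor. By Lemma~\ref{lem:rigid}, its core part is empty. The domain $\bar w_1$ then shows that $p$ contains no quencher, the domain $v_1$ that it does not contain the analyte, and the domain $u_1$ that it does not contain the latch. So $p$ is empty, which is impossible. Hence $|\alpha|\leq H$, and $\sigma$ and $\sigma'$ are stable.

  From now on we assume that $|\alpha|>H-k$, and we prove that $\alpha$ splits to $\sigma$ or to $\sigma'$. Since every polymer has an anchor, no polymer has more than $k$ anchors. By Lemma~\ref{lem:rigid}, we can cut the core part of each polymer into at most $k$ blocks. By Lemma~\ref{lem:two}, all these blocks together form the $X$-decomposition or the $Y$-decomposition. Recall that $q>k$, and that $B$ contains a single copy of each token of layer $1$.

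  Assume first that $\alpha$ is a configuration of $T$. The polymer of the latch contains the $q$ tokens $x_{1,1,j}$. In the $Y$-decomposition they lie in the $q$ distinct blocks $Y_{1,j}$, which do not fit in one polymer. So we have the $X$-decomposition, and the latch is in the polymer of $X_{0,1}$. Let $p$ be any polymer of $\alpha$. There is an index $j$ such that $X_{r-1,j}$ is not one of its blocks. Then $p(x_{r,j,1})=0$, and the domain $\bar w_j$ gives $p(\kappa)\leq p(\rho)$. Summed over all the polymers, both sides are equal to $N$. So equality holds in every polymer, and $\alpha$ splits to $\sigma$.

  Assume next that $\alpha$ is a configuration of $T+e$. The polymer of the analyte contains the $q$ tokens $y_{1,1,j}$. In the $X$-decomposition they lie in the $q$ distinct blocks $X_{1,j}$. So we have the $Y$-decomposition, and the analyte is in the polymer of $Y_{0,1}$. The polymer of the latch misses some block $Y_{1,j}$, and therefore the token $x_{1,1,j}$. The domain $u_j$ shows that it contains the analyte. Let $p$ be any polymer of $\alpha$. There is an index $j$ such that $p(h_{r-1,j})=0$. The domain $w_j$ gives $p(\kappa)\geq p(x_{r,j,1})$, and the right-hand side is the number of copies of $Y_{r,1}$ among the blocks of $p$. Summed over all the polymers, both sides are equal to $N$. So equality holds in every polymer, and $\alpha$ splits to $\sigma'$.

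  We have shown that both networks have entropy gap $k$. A stable configuration has $H$ polymers and splits to $\sigma$ or $\sigma'$, which also have $H$ polymers, so it is equal to $\sigma$ or $\sigma'$. No reporter is free in $\sigma$, and all of them are free in $\sigma'$.
\end{proof}

\section{Small Monomers}\label{sec:small}
Some monomers of the previous section have size at least $K$. In this section we replace each large monomer by a cluster of small ones, with all the clusters built from the same few types. The clusters generalize the trees used in~\cite{DRSTW17} to assemble large stable polymers.

\medskip

A \emph{grammar} over a set $D$ of domains is a sequence $\gamma_1,\ldots,\gamma_n$ of new domains, called \emph{variables}, together with a \emph{rule} $W_t$ for each variable $\gamma_t$. A \emph{symbol} is a site over $D$ or an unstarred variable. The rule $W_t$ is a finite multiset of symbols in which only the variables $\gamma_1,\ldots,\gamma_{t-1}$ may occur. The \emph{value} of a multiset of symbols is the multiset of sites over $D$ obtained by replacing variables by their rules as long as possible. The \emph{helper} of $\gamma_t$ is the monomer type made of $W_t$ and one site $\gamma_t^*$.

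\begin{lemma}\label{lem:grammar}
  Let $(T,e,\rho)$ be a $(k,N)$-amplifier with a set $D$ of domains and a set $M$ of monomer types, and fix a grammar over $D$. For each $\nu\in M$, let $\hat\nu$ be a multiset of symbols of value $\nu$, with $\hat e=e$ and $\hat\rho=\rho$. There is a $(k,N)$-amplifier with analyte $e$ whose monomer types are among the $\hat\nu$ and the helpers.
\end{lemma}
\begin{proof}
  The types $\hat\nu$ are pairwise distinct because their values are, and each helper is identified by its starred variable. Let $z\in\setN^M$. There is a unique way to add helpers to the multiset of monomers $\sum_\nu z(\nu)\hat\nu$ so that the excess on every variable is zero. Indeed, the number of helpers of $\gamma_t$ must be the number of sites $\gamma_t$ carried by the monomers $\hat\nu$ and by the helpers of $\gamma_{t+1},\ldots,\gamma_n$. This determines these numbers for $t=n,\ldots,1$ in turn. Let $\varphi(z)$ be the resulting multiset of monomers.

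  The mapping $\varphi$ is additive and injective, and it fixes $e$ and $\rho$. Adding a helper has the same effect on the excess as replacing one occurrence of its variable by the rule. So the excess of $\varphi(z)$ on $D$ is $\Delta(z)$.

  Let $U$ be $T$ or $T+e$, and note that $\varphi(T+e)=\varphi(T)+e$. The network $\varphi(U)$ is star-limiting and has excess zero on the variables. Hence every polymer of a saturated configuration of $\varphi(U)$ has excess zero on the variables. By uniqueness, it is equal to $\varphi(p)$ for some polymer $p\in\setN^M$. It follows that applying $\varphi$ to each polymer is a bijection from the saturated configurations of $U$ to those of $\varphi(U)$. This bijection preserves the number of polymers, the splitting relation, and the number of free reporters. So $(\varphi(T),e,\rho)$ is a $(k,N)$-amplifier.
\end{proof}

The next lemma writes many multiples of a symbol with few variables and few symbols.
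\begin{lemma}\label{lem:digits}
  Let $a,\mu\geq C\geq 4$ be integers, and let $\theta$ be a symbol of a grammar. We can append at most $3\mu/C$ variables, with rules of size at most $3a/C$, so that the following holds. For every natural number $n<\binom{a+\mu}{\mu}^{1/(6C)}$, some multiset of at most $3a/C$ symbols has the same value as $n$ copies of $\theta$.
\end{lemma}
\begin{proof}
  Let $\lambda=\min\{a,\mu\}$, $\Lambda=\max\{a,\mu\}$, $g=\lfloor\lambda/C\rfloor$, and $b=\lceil 2\Lambda/\lambda\rceil$. We have $\lambda/(2C)\leq g\leq\lambda/C$ and $2\leq b\leq 3\Lambda/\lambda$, so $gb\leq 3\Lambda/C$. Moreover:
  $$\binom{a+\mu}{\mu}=\binom{\lambda+\Lambda}{\lambda}\leq(6\Lambda/\lambda)^\lambda\leq(3b)^\lambda\leq b^{3\lambda}\leq b^{6Cg}$$
  So the numbers $n$ of the statement have at most $g$ digits in base $b$.

  If $a\leq\mu$, we create a variable for $tb^i$ copies of $\theta$, for all $1\leq t<b$ and $0\leq i<g$, in increasing order. Each of these numbers except $1$ is the sum of two earlier ones, so rules of size at most $2$ suffice. There are at most $gb\leq 3\mu/C$ variables, and $n$ is written with one variable for each non-zero digit, that is, with at most $g\leq a/C$ symbols.

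  If $a>\mu$, we create a variable for $b^i$ copies of $\theta$, for all $0\leq i<g$. There are $g\leq\mu/C$ variables, with rules of size at most $b\leq gb\leq 3a/C$. The number $n$ is written with at most $gb\leq 3a/C$ symbols.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:main}
It remains to choose $r$ and $K$, and to count domains and monomer types.

\medskip

Let $k\geq 1$ and $q=k+1$. We introduce the following numbers, the first of which is the number of domains of the amplifier of Lemma~\ref{lem:amplifier}:
$$d_0=(2q^2+q)(6k+1)+4q
\qquad
C=28d_0
\qquad
t=36kC
\qquad
c=4t^2$$
We have $c=O(k^8)$, and $c\geq 64Cq^2$ since $q\leq 2k$. Let $d,m,a\geq c$ be such that $m^c\leq\binom{a+d}{d}$. We set:
$$\mu=\min\{d,m\}
\qquad
r=\left\lfloor\frac{m}{8q^2}\right\rfloor
\qquad
L=\left\lfloor\frac{\mu}{C}\right\rfloor
\qquad
K=(a-1)^L$$
Since $m\geq 32q^2$ and $\mu\geq C$, we have $r\geq 3$, $r-1\geq m/(16q^2)$, $L\geq\mu/(2C)$, and $K\geq 2$. Lemma~\ref{lem:amplifier} provides a $(k,N)$-amplifier with $N=K^{r-1}$. From $a-1\geq\sqrt a$ we get:
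$$N\geq a^{L(r-1)/2}\geq a^{m\mu/(64Cq^2)}\geq a^{m\mu/c}$$
This amplifier has $q(r+1)+2q^2r+4\leq 4q^2r\leq m/2$ monomer types. Each of them contains at most $d_0$ distinct sites. By Remark~\ref{rem:entries} and the definitions of Section~\ref{sec:analyte}, each multiplicity of a site has the form $n_1+Kn_2$ with $0\leq n_1,n_2\leq 2r^{6k}$.

\medskip

Let us check that $n_1$ and $n_2$ are in the range of Lemma~\ref{lem:digits}. We claim that $m^t\leq\binom{a+\mu}{\mu}$. If $\mu=d$, this follows from $t\leq c$. If $\mu=m$, then $a\geq 2t$ and $m\geq 4t^2$ give:
$$\binom{a+m}{m}\geq\binom{2t+m}{2t}\geq\left(\frac{m}{2t}\right)^{2t}\geq m^t$$
The claim yields $2r^{6k}<m^{6k}=m^{t/(6C)}\leq\binom{a+\mu}{\mu}^{1/(6C)}$.

\medskip

We now build a grammar. For each of the $2d_0$ sites $\theta$, we create a chain of $L$ variables. The rule of the first one is $a-1$ copies of $\theta$, and the rule of each next one is $a-1$ copies of the previous one. The value of the last variable $\theta'$ is $K$ copies of $\theta$. We then apply Lemma~\ref{lem:digits} to $\theta$ and to $\theta'$. The total number of variables is at most:
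$$2d_0\left(L+\frac{6\mu}{C}\right)\leq\frac{14d_0\mu}{C}=\frac{\mu}{2}$$
Every rule has size at most $a-1$, so every helper has size at most $a$.

In this grammar, $n_1+Kn_2$ copies of a site are the value of a multiset of at most $6a/C$ symbols. Hence every monomer type $\nu$ of the amplifier is the value of a multiset $\hat\nu$ of at most $6d_0a/C\leq a$ symbols. The analyte and the reporter have sizes $2q\leq a$ and $q\leq a$, and we leave them unchanged.

Lemma~\ref{lem:grammar} provides a $(k,N)$-amplifier with at most $d_0+\mu/2\leq d$ domains and at most $m/2+\mu/2\leq m$ monomer types, each of size at most $a$. Its analyte has size $2k+2$. This completes the proof of Theorem~\ref{thm:lower}.

\section{Conclusion}\label{sec:conc}
The largest effect of one monomer on the stable configurations of a thermodynamic binding network is $2^{\Theta(n^2\log n)}$, where $n$ bounds the three parameters considered by Petrack, Soloveichik, and Doty~\cite{PSD23}. Doubly-exponential amplification is possible, but it requires exponentially many monomer types. Requiring unique stable configurations, reporters, and a fixed entropy gap changes only the constant in the exponent.

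\medskip

We did not try to optimize this constant. Our lower bound loses a factor polynomial in the entropy gap $k$ in the exponent, while the upper bound does not depend on $k$. The right dependence on $k$ remains open.

\medskip

Like the construction of~\cite{PSD23}, ours prescribes the exact number of copies of each monomer type, and it says nothing about how fast equilibrium is reached. We do not know how much amplification remains possible when these numbers are only given approximately.

\end{document}
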